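\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{A folk theorem for bandit games with L\'evy payoff processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a game in which $N$ players operate copies of one multi-armed bandit and observe each other's actions and payoffs. One arm is safe. The others yield L\'evy processes whose laws depend on an unknown state, drawn from a finite set according to an arbitrary prior. Each player divides a unit of resource among the arms, and may revise the division every $\Delta$ units of time.

We assume that good arms do not tie and that there is no conclusive bad news. We show that as $\Delta\to0$ the best equilibrium attains the first-best payoff, and the set of equilibrium payoffs converges to the set of payoffs that can be achieved while always giving each player what she could get alone. No Brownian component is needed. In particular, free riding can be overcome with exponential and Poisson bandits.

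In addition, we show that (a) with Brownian payoffs the first-best is attained even if the resource is indivisible, and (b) with conclusive bad news the equilibrium payoff may be unique and inefficient.
\end{abstract}

\maketitle

\section{Introduction}

Consider several firms that have access to the same untested technologies. Each firm decides how to spread its research budget among them, and sees the results that the others obtain. An experiment is then paid for by one firm and benefits all. Every firm would like to use the technology that currently looks best, and to leave the exploration of the alternatives to the others. Can the firms, without contracts or transfers, experiment as a single owner would have them do?

This question has been studied through bandit games, mostly with one safe arm and one risky arm that has two possible types. The risky payoff is a Brownian motion in Bolton and Harris (1999), and a Poisson process in Keller, Rady and Cripps (2005) and Keller and Rady (2010, 2015). In these models the Markov equilibria are inefficient. Cohen and Solan (2009, 2013) solved the one-player problem for two L\'evy processes whose jumps are good news, and in the 2009 paper they asked for a solution of the strategic models under general L\'evy payoffs. Keller and Rady (2020) allow L\'evy payoffs and finitely many types. They find the symmetric Markov equilibrium when there is one risky arm, a free background signal, and no discounting. Klein (2013) studies Markov equilibria with two negatively correlated exponential arms.

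The work closest to ours is H\"orner, Klein and Rady (2022), who drop the Markov restriction and let the time between decisions vanish. They have one risky arm with two types, whose payoff is a Brownian motion plus good-news jumps of a fixed size, and each player uses one arm at a time. They prove that the first-best is attained if the Brownian component is informative. With pure Poisson learning it is attained only if the jumps of the belief are small. Their proofs build on the closed-form value functions of the one-dimensional problem.

In the present paper we allow any finite number of risky arms, any finite number of states, arbitrary correlation among the arms, and L\'evy payoffs with good and bad news. As in Bolton and Harris (1999), Keller, Rady and Cripps (2005) and Cohen and Solan (2009), a player may divide her resource. We prove that when decisions are frequent the first-best is attained in equilibrium, and we characterize the limit of the whole set of equilibrium payoffs. The discount rate is fixed throughout, and learning is irreversible, so folk theorems for patient players in stochastic games, such as that of Dutta (1995), do not apply.

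The result is new even for the exponential bandit, where it shows that the inefficiency found by H\"orner, Klein and Rady (2022) is due to indivisibility. For Brownian payoffs we show that divisibility is not needed, which extends their efficiency theorem for such payoffs to many arms and many states. We also give an example in which conclusive bad news destroys efficiency.

Cooperation is easy to enforce at beliefs at which the team's value is well above that of a lone player. The difficulty lies at the beliefs at which the two values nearly coincide, since there is then little to threaten with. We use two ideas there. First, the players explore with an intensity proportional to the surplus that is still at stake, so that cooperation has no last period from which to unravel. Such gradualism is familiar from contribution games (Marx and Matthews (2000), Lockwood and Thomas (2002), Matthews (2013)), and it resembles the equilibria with infinitely many switches in Keller, Rady and Cripps (2005). Second, we prove that as the option value of the team tends to zero, that of any slower learner tends to zero faster. This estimate takes the place of explicit formulas, and it lets us construct a credible punishment.

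Other ways to overcome free riding change what the players observe. See Renault, Solan and Vieille (2025) for private payoffs, and Barnea, Schlisselberg and Mansour (2026) for players who can withhold information.

Section 2 presents the model and the results, Section 3 lists open problems, and Section 4 contains the proofs.

\section{The model and the main results}

\subsection{L\'evy Bandits with Many Arms}
There is a finite set $\Theta$ of states and a set $A=\{0,1,\dots,K\}$ of arms. Arm $0$ is safe, and pays $m_0(\theta)=s$ per unit of time. In state $\theta$, a risky arm $a\ge1$ pays according to a L\'evy process with finite mean $m_a(\theta)$ per unit of time. Denote by $Q_{a\theta}$ the law of its path on $[0,1]$.

Let $\cP$ be the set of probability distributions over $\Theta$ (beliefs), and $\Sigma$ the set of probability distributions over $A$ (allocations). We identify an arm with the allocation that is concentrated on it. For $p\in\cP$ and $k\in\Sigma$ set
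\[
m_a(p)=\sum_\theta p_\theta m_a(\theta),\qquad m_k=\sum_ak_am_a,\qquad M=\max_am_a .
\]

\begin{assumption}\label{ass}\mbox{}\\
A1. If $m_a(\theta)=m_b(\theta)\ge s$, then $a=b$.\\
A2. For all $a,\theta,\theta'$, the laws $Q_{a\theta}$ and $Q_{a\theta'}$ are not mutually singular.\\
A3. If $m_a(\theta)>s$ and $m_a(\theta')<M(\theta')$, then $Q_{a\theta'}$ has a density with respect to $Q_{a\theta}$, and all moments of this density are finite.
\end{assumption}

Assumption A1 holds for generic means. Assumption A2 says that learning takes time. Assumption A3 says that a good arm cannot be discredited by a single observation. It allows inconclusive bad news and conclusive good news.

For example, suppose that arm $a$ is the sum of a drift, a Brownian motion with variance $\sigma_a^2$, and a compound Poisson process with L\'evy measure $\nu_{a\theta}$, and that either $\sigma_a>0$ or the drift does not depend on $\theta$. Then A2 holds, and A3 holds if $\nu_{a\theta'}\le C\nu_{a\theta}$ for the relevant pairs of states and some constant $C$. Thus we may take any number of High/Low arms of the kind studied by Cohen and Solan (2009), with distinct High means and any joint distribution of types. Infinite L\'evy measures are allowed as well.

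For a real number $n\ge1$, let $V_n(p)$ be the optimal normalized payoff of a single decision maker (DM) with prior $p$ and discount rate $r/n$, where $r>0$ is fixed. Formally, $V_n$ is the limit, as $h\to0$, of the value of a DM who chooses an arm every $h$ units of time (see Section \ref{s:value}).

\subsection{The Game}
There are $N\ge2$ players, each with her own copy of every arm. The state is drawn according to $p$ and is not observed. Given the state, all copies are independent. Time is divided into periods of length $\Delta$, and $\delta=e^{-r\Delta}$.

At the beginning of period $j=0,1,\dots$ the players observe a public uniform random variable. Each player $i$ then chooses $k^i_j\in\Sigma$, and her copy of arm $a$ runs for $k^i_{j,a}\Delta$ units of time. All allocations and payoff paths are observed by all, so there is a common posterior $p_j$. The payoff of player $i$ is
\[
\EE\Big[(1-\delta)\sum_{j\ge0}\delta^j\,m_{k^i_j}(p_j)\Big].
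\]
By an \emph{equilibrium} we mean a subgame perfect equilibrium of this stochastic game, whose state variable is the posterior. It is \emph{strongly symmetric} if all players choose the same allocation after every history. Denote by $E^\Delta(p)\subset\mathbb R^N$ the set of equilibrium payoffs.

A lone player obtains $V_1$. A team learns $N$ times as fast, so its first-best payoff per player is $V_N$.

\subsection{Efficient Equilibria}
Our main result states that these two benchmarks are the only limits on what strongly symmetric equilibria can achieve.

\begin{thm}\label{main}
Suppose that Assumption \ref{ass} holds. For every $\zeta>0$ there is $\Delta_0>0$ such that for every $\Delta<\Delta_0$ and every $p\in\cP$:
\begin{enumerate}
\item In every equilibrium each player receives at least $V_1(p)-\zeta$, and the average payoff is at most $V_N(p)$.
\item Every number in $[V_1(p),V_N(p)]$ is within $\zeta$ of the payoff of a strongly symmetric equilibrium in pure strategies.
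\end{enumerate}
\end{thm}

The equilibria are exact, and only their payoffs are approximate. When the arms are independent, $V_N$ is the payoff of the Gittins index rule with discount rate $r/N$. In the model of Cohen and Solan (2009), both ends of the interval are given in closed form by their formula, with discount rates $r$ and $r/N$.

The exponential bandit illustrates the construction. Without a success the belief declines. Suppose that the players are to stop at a cut-off at which a lone player would already have stopped. If they must experiment at full intensity, there is a last experiment, and nothing deters a player from skipping it. Suppose instead that, close to the cut-off, they cover in each period a small fixed fraction of the remaining distance. The cost of an experiment and the surplus lost by skipping it are then both proportional to this distance, and the second is the larger. The delay that this causes is negligible when $\Delta$ is small.

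\subsection{The Set of Equilibrium Payoffs}
We turn to asymmetric payoffs. A \emph{plan} is a profile of pure strategies, which may depend on the public random variables and need not be an equilibrium. Let $v^i_j$ be the continuation payoff of player $i$ under the plan in period $j$, after the public draw. The plan is \emph{$\eps$-rational} if
\[
v^i_j\ge V_1(p_j)-\eps\quad\text{a.s., for all $i$ and $j$.}
\]
Let $F_\eps(p)$ be the set of payoff vectors of $\eps$-rational plans with period length at most $\eps$, and set $F(p)=\bigcap_{\eps>0}\overline{F_\eps(p)}$. This is the set of payoffs available to a planner who dictates all allocations, but must keep each player from leaving to experiment alone.

\begin{thm}\label{folk}
Under Assumption \ref{ass}, for every $p\in\cP$ the set $E^\Delta(p)$ converges to $F(p)$ in the Hausdorff distance as $\Delta\to0$.
\end{thm}

Unlike most folk theorems, this one requires neither strict individual rationality nor a condition on the dimension of $F(p)$.

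\subsection{An Indivisible Resource}
By H\"orner, Klein and Rady (2022), Theorem \ref{main} fails for exponential bandits if the resource cannot be divided. With Brownian payoffs, noise can replace gradualism.

\begin{thm}\label{indiv}
Suppose that A1 holds, and that each risky arm $a$ is a Brownian motion with drift $m_a(\theta)$ and variance $\sigma_a^2>0$. Then Theorem \ref{main} also holds in the game in which every player must choose a single arm in each period.
\end{thm}

\subsection{Conclusive Bad News}
Assumption A3 cannot be dropped. If the absence of bad news drives the belief, in a bounded time, into a region from which it cannot return, cooperation may unravel.

\begin{prop}\label{example}
There are a game with two players, two states and two risky arms that satisfies A1 and A2, and a prior $p$, such that for all small $\Delta$ the equilibrium payoff is unique, and its limit as $\Delta\to0$ is strictly below $V_2(p)$.
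\end{prop}

\section{Future directions}
The following questions remain open.
\begin{itemize}
\item We use A1 and the finiteness of $\Theta$ to separate the regions in which different arms are played forever. Which games with ties, or with a continuum of states, have efficient equilibria?
\item The example of Proposition \ref{example} has two risky arms. Our results do not settle the case of one risky arm with conclusive bad news.
\item All our players face the same arms. If the arms differ across players, as in Klein and Rady (2011), a player may be unable to punish those who learn from her. What is the limit set in this case?
\end{itemize}

\section{Proofs}
Throughout, $\|\cdot\|$ is the supremum norm on $\cP$, terms $o(t)$ are uniform in $p$, and $C$ denotes a constant that may change from line to line and never depends on $p$ or $\Delta$.

\subsection{Updating Beliefs}
Extend every function $f$ on $\cP$ to $\mathbb R_+^\Theta$ by $f(cp)=cf(p)$, and denote the coordinatewise product by $\xi\circ p$. If an experiment has density $L_\theta$ in state $\theta$ with respect to a probability measure $Q$, then the expected value of $f$ at the posterior is $\EE_Q[f(L\circ p)]$. Operators of this form commute with each other and with the maps $f\mapsto f(\xi\circ\cdot)$. They fix linear functions and increase convex functions. They preserve convexity, continuity and lower semicontinuity of bounded functions.

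Let $P_a^t$ be the operator of observing arm $a$ for $t$ units of time, so that $P_0^t$ is the identity. For $t\in\mathbb R_+^A$ set $P^t=\prod_aP_a^{t_a}$ and $|t|=\sum_at_a$. Then $P^tP^{t'}=P^{t+t'}$. When only arm $a$ is observed we write $\PP^a_p$ for the law of the posterior process $(p_t)$.

By the independence of increments, the Hellinger affinity between the laws of the path of arm $a$ on $[0,t]$ in two states is the $t$-th power of the affinity on $[0,1]$. The latter is positive by A2. Take $Q$ to be the average over $\theta$ of the laws on $[0,t]$. Then $L_\theta\le|\Theta|$ and $(L_\theta-L_{\theta'})^2\le4|\Theta|(\sqrt{L_\theta}-\sqrt{L_{\theta'}})^2$, so that
\begin{equation}\label{hell}
\EE_Q|L-\mathbf 1|^2\le Ct .
\end{equation}
In particular, $\|P^tf-f\|\to0$ as $|t|\to0$ for every continuous $f$.

An \emph{$a$-class} is a maximal set $g$ of states in which arm $a$ has the same law. Let $p^g$ be $p$ conditioned on $g$. Under $\PP_p^a$ we have $p_t=\sum_gp_t(g)p^g$. The affinity between distinct classes is less than $1$, so for some $c>0$, conditionally on a class $g$ with $p(g)>0$,
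\begin{equation}\label{conc}
\EE_g\sqrt{p_t(g')/p_t(g)}\le p(g)^{-1/2}e^{-ct}\qquad(g'\ne g).
\end{equation}

We smooth functions by means of a fictitious experiment. For $\kappa>0$, let $(\xi_\theta)_{\theta\in\Theta}$ be i.i.d.\ with mean $1$ and a $C^\infty$ density $\varphi$ supported in $[e^{-\kappa},e^\kappa]$, and set $S_\kappa f(p)=\EE f(\xi\circ p)$. For $I\subset\cP$, let $I^\kappa$ be the set of beliefs that are proportional to $\xi\circ p$ for some $p\in I$ and $\xi\in[e^{-\kappa},e^\kappa]^\Theta$. Then $S_\kappa f(p)$ is an average of $f$ over $\{p\}^\kappa$. Since $S_\kappa$ commutes with $P^t$, it preserves linear dynamic programming inequalities. (Averaging of supersolutions is used in a similar way by Krylov (2000).)

\begin{lem}\label{smooth}
For every bounded Borel function $f$, $\|P^tS_\kappa f-S_\kappa f\|\le C_\kappa|t|\,\|f\|$.
\end{lem}

\begin{proof}
It suffices to consider one arm. Set $R(L)=S_\kappa f(L\circ p)$. For positive $L$,
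\[
R(L)=\int f(z\circ p)\prod_\theta\frac{\varphi(z_\theta/L_\theta)}{L_\theta}\,dz .
\]
Hence near $\mathbf 1$ the derivatives of $R$ of any given order are bounded by $C_\kappa\|f\|$, uniformly in $p$. Also $|R|\le C_\kappa\|f\|$ on $[0,|\Theta|]^\Theta$. On this cube, therefore,
\[
|R(L)-R(\mathbf 1)-\nabla R(\mathbf 1)\cdot(L-\mathbf 1)|\le C_\kappa\|f\|\,|L-\mathbf 1|^2 .
\]
Take expectations, and use $\EE_QL=\mathbf 1$ and \eqref{hell}.
\end{proof}

\subsection{The Value Functions}\label{s:value}
Set $\alpha_n=r/n$. The value $V_n^h$ of a DM who chooses an arm every $h$ units of time solves
\[
V_n^h=\max_b\big\{(1-e^{-\alpha_nh})m_b+e^{-\alpha_nh}P_b^hV_n^h\big\}.
\]
It is a supremum of linear functions with bounded coefficients, so it is convex and Lipschitz, uniformly in $n$ and $h$. Comparing discount weights gives $\|V_n^h-V_{n'}^h\|\le C|\log(n/n')|$.

Call a bounded function $v$ an \emph{$n$-supersolution} if
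\[
P_b^t(v-m_b)\le e^{\alpha_nt}(v-m_b)\qquad\text{for all $b\in A$ and $t\ge0$.}
\]
By iteration, it is enough to verify this up to $o(t)$ as $t\to0$. Every $n$-supersolution dominates $V_n^h$, and every limit point of $V_n^h$ as $h\to0$ is an $n$-supersolution. Hence $V_n^h$ converges uniformly to a function $V_n$, which is the least $n$-supersolution. It is convex and Lipschitz, satisfies $V_n\ge M$, and is continuous and nondecreasing in $n$. Alternating rapidly among the arms we obtain
\begin{equation}\label{mixed}
P^{tk}(V_n-m_k)\le e^{\alpha_nt}(V_n-m_k)\qquad(k\in\Sigma,\ t\ge0).
\end{equation}

Denote $\psi_n^a=V_n-m_a\ge0$. This is the option value relative to playing $a$ forever. Under $\PP_p^a$ the process $e^{-\alpha_nt}\psi^a_n(p_t)$ is a supermartingale.

\begin{lem}\label{basic}
(a) There is $c_0>0$ such that $\psi_n^a+\psi_n^b\ge c_0$ for all $a\ne b$ and $n\ge1$.\\
(b) If $n<N$ and $V_N(p)>M(p)$, then $V_n(p)<V_N(p)$.
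\end{lem}

\begin{proof}
(a) By monotonicity and compactness it suffices to rule out $\psi_1^a(p)=\psi_1^b(p)=0$. If this holds, then $P_a^t\psi_1^a(p)=0$ for all $t$. By \eqref{conc}, $\psi^a_1(p^g)=0$ for every $a$-class $g$ with $p(g)>0$, so that $m_a(p^g)\ge\max\{s,m_b(p^g)\}$. Since $m_a(p)=m_b(p)$, we get $m_a(p^g)=m_b(p^g)$ for all these classes. As $m_a$ is constant on $a$-classes, $\sum_\theta p_\theta m_a(\theta)(m_a(\theta)-m_b(\theta))=0$. The same holds with $a$ and $b$ exchanged. Adding, we find that $m_a(\theta)=m_b(\theta)\ge s$ on the support of $p$, which contradicts A1.

(b) Take a continuous $\chi\ge0$ and $\kappa>0$ such that $u=S_\kappa\chi$ is positive at $p$ and vanishes outside a set on which $V_N-M\ge c>0$. For small $\eta>0$ the function $V_N-\eta u$ is an $n$-supersolution. This is clear where $u=0$. Elsewhere the slack $(\alpha_n-\alpha_N)ct$ exceeds the error $C\eta t$ given by Lemma \ref{smooth}.
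\end{proof}

Next we approximate $V_N$ from below by a function that behaves well under arbitrarily small experiments. To this end we restrict decisions to Poisson times, as in Dupuis and Wang (2002).

\begin{lem}\label{sub}
For every $\eps>0$ there are convex continuous functions $\Phi_b$, each in the range of some $S_{\kappa'}$, and continuous functions $\ell_b$, such that $\Phi=\max_{b\in A}\Phi_b$ satisfies $V_N-\eps/4\le\Phi\le V_N$,
\[
P_b^t\Phi_b=\Phi_b+t\ell_b+o(t),\qquad\text{and}\qquad\ell_b\ge\alpha_N(\Phi_b-m_b+\eps/16)\ \text{ on }\{\Phi_b=\Phi\}.
\]
\end{lem}

\begin{proof}
For $\rho>0$, the contraction principle gives a unique solution of
\[
U=\max_bU_b,\qquad U_b-m_b=\int_0^\infty\rho e^{-(\rho+\alpha_N)t}P_b^t(U-m_b)\,dt .
\]
These functions are convex and Lipschitz, uniformly in $\rho$, and $U\le V_N$. Iterating the inequality $U\ge U_b$ a total of $\lfloor\rho t\rfloor$ times shows that every limit point of $U$ as $\rho\to\infty$ is an $N$-supersolution. So we may fix $\rho$ with $U\ge V_N-\eps/16$. By the resolvent formula, $P_b^tU_b=U_b+t\ell_b^0+o(t)$, where $\ell_b^0=\alpha_N(U_b-m_b)-\rho(U-U_b)$. Now take $\Phi_b=S_{\kappa'}U_b-\eps/8$ and $\ell_b=S_{\kappa'}\ell_b^0$, with $\kappa'$ sufficiently small.
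\end{proof}

\subsection{Small Option Values}
The next lemma is the only place in which A3 is used. It says that a sudden rise of a small option value is very unlikely, compared with a slow rise.

\begin{lem}\label{gradual}
Fix $n\ge1$, $a\in A$ and $T_0>0$, and write $\psi=\psi_n^a$. Let $\eta>0$ be smaller than every positive number of the form $s-m_a(\theta)$. For $h\in(0,1]$ set
\[
f_h(p)=\sup_{t\in\{0,h,2h,\dots\}}e^{-\alpha_nt}\,\PP_p^a\big(\psi(p_t)\ge\eta/4\big)\le\frac{4\psi(p)}\eta .
\]
There are $C,f_0>0$, independent of $h$, such that whenever $f_h(p)\le f_0$ and $T\le T_0$,
\[
\PP_p^a\big(\psi(p_t)\ge\eta\text{ for some }t\le T\big)\le CTf_h(p)^3 .
\]
\end{lem}

\begin{proof}
The bound on $f_h$ is Markov's inequality for the supermartingale. For $a=0$ the belief is constant and the claim is trivial, so let $a\ge1$. Call an $a$-class $g$ with $p(g)>0$ \emph{bad} if $\psi(p^g)\ge\eta/2$. Let $x_t$ be the posterior probability of the bad classes, and $x=x_0$. By convexity $\psi(p_t)\le\eta/2+\|\psi\|x_t$. We may thus assume that $x>0$, and it suffices to bound $\PP_p^a(\tau\le T)$, where $\tau$ is the first time at which $x_t\ge c:=\eta/(2\|\psi\|)$.

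Some bad class $g$ has $p(g)\ge x/|\Theta|$. By \eqref{conc}, for every $t\ge C(1+\log(1/x))$, conditionally on $g$, with probability at least $1/2$ the belief $p_t$ is so close to $p^g$ that $\psi(p_t)\ge\eta/4$. Hence for some constant $d\ge1$,
\begin{equation}\label{poly}
f_h(p)\ge x^d/C .
\end{equation}
If $f_0$ is small, then so is $x$, and some class $g_0$ that is not bad has $p(g_0)\ge1/(2|\Theta|)$. Since $s-m_a(p^{g_0})\le\psi(p^{g_0})<\eta$, the choice of $\eta$ and A1 give $m_a>s$ on $g_0$. Every bad class contains a state with $m_a<M$, because otherwise $\psi(p^g)=0$. By A3, the law of the path on $[0,t]$ in a bad class $g$ has a density $L_t^g$ with respect to its law in $g_0$. By the independence of increments, $\EE_{g_0}(L_t^g)^j=e^{c_jt}$ for finite constants $c_j$. The binomial formula then gives $\EE_{g_0}(L_T^g-1)^q\le C_qT$ for every even $q$ and $T\le T_0$.

Under $g_0$, the process $\Lambda_t=\sum_{g\text{ bad}}p(g)L_t^g$ is a martingale that starts at $x$, and $x_t\le\Lambda_t/p(g_0)$. On $\{\tau\le T\}$ we therefore have $\Lambda_\tau\ge c/(2|\Theta|)\ge2x$, and so $\Lambda_\tau\le C_q(\Lambda_\tau-x)^q$. Consequently
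\[
c\,\PP_p^a(\tau\le T)\le\EE^a_p[x_\tau;\tau\le T]=\EE_{g_0}[\Lambda_\tau;\tau\le T]\le C_q\EE_{g_0}(\Lambda_T-x)^q\le C_qTx^q .
\]
Take $q\ge3d$ and use \eqref{poly}.
\end{proof}

We now prove the key estimate: the option value of a slower learner is negligible relative to that of the team, even after the likelihoods are perturbed by a fixed factor.

\begin{lem}\label{key}
Let $1\le n<N$. There are $\kappa_0>0$ and a nondecreasing function $\omega$ with $\omega(0+)=0$ such that for all $a\in A$, $p\in\cP$ and $p'\in\{p\}^{\kappa_0}$,
\[
\psi_n^a(p')\le\omega\big(\psi_N^a(p)\big)\,\psi_N^a(p).
\]
\end{lem}

\begin{proof}
Fix $a$, and omit it from $\psi^a_n$.

\emph{Step 1: A comparison principle.} Let $1\le n'<n''$, $\alpha=\alpha_{n'}$ and $\beta=\alpha_{n''}$. We claim that for some $\eta>0$, every continuous $u\ge0$ with
\begin{equation}\label{comp}
\begin{gathered}
P_a^tu\le e^{\beta t}u,\qquad u\ge\psi_{n''}-\eta,\\
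P_b^tu-u\le\big(\beta(u+m_a-m_b)+\eta\big)t+o(t)\quad(b\ne a)
\end{gathered}
\end{equation}
satisfies $\psi_{n'}\le2u$. Take $\mu\in(1,2]$ with $\mu\beta<\alpha$. It suffices to show that $m_a+\mu u$ is an $n'$-supersolution. The inequality for arm $a$ is clear. For $b\ne a$ put $u_b=u+m_a-m_b\ge\psi^b_{n''}-\eta$. We need
\[
0\le\alpha\big(u_b+(\mu-1)u\big)-\mu(\beta u_b+\eta)=(\alpha-\mu\beta)u_b+\alpha(\mu-1)u-\mu\eta ,
\]
and this holds for small $\eta$ by Lemma \ref{basic}(a).

\emph{Step 2: Perturbing the likelihoods.} Let $\xi\in[e^{-\kappa},e^\kappa]^\Theta$ and $u=\psi_{n''}(\xi\circ\cdot)$. The map $f\mapsto f(\xi\circ\cdot)$ commutes with $P_b^t$, and it changes $\psi_{n''}$ and the linear functions $m_a-m_b$ by at most $C\kappa$. So \eqref{comp} holds if $\kappa$ is small. Applying Step 1 with $\xi^{-1}$ in place of $\xi$, we obtain for small $\kappa$
\begin{equation}\label{harnack}
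\psi_{n'}(p')\le3\psi_{n''}(p)\qquad\text{for all }p'\in\{p\}^\kappa .
\end{equation}

\emph{Step 3: Only news from arm $a$ matters.} Fix $n<n_1<n_2<N$. Choose $\kappa_0$ such that \eqref{harnack} holds for $(n',n'')=(n_2,N)$ and $\kappa=2\kappa_0$. For $y>0$ consider the optimal stopping problem
\[
u_0(p)=\sup_\tau\EE_p^a\big[e^{-\alpha_{n_1}\tau}(\psi_{n_1}(p_\tau)-y)^+\big].
\]
Its value is a supremum of linear functions with bounded coefficients, hence continuous. It satisfies $P_a^tu_0\le e^{\alpha_{n_1}t}u_0$ and $\psi_{n_1}-y\le u_0\le\psi_{n_1}$. Write
\[
u:=S_{\kappa_0}u_0=S_{\kappa_0}\psi_{n_1}+S_{\kappa_0}(u_0-\psi_{n_1}).
\]
The first term is at least $\psi_{n_1}$, and satisfies the last inequality in \eqref{comp}, for $n''=n_1$, with $\eta=0$. By Lemma \ref{smooth}, the second term adds an error of at most $Cyt$. Fix $y$ so small that \eqref{comp} holds for $(n',n'')=(n,n_1)$, and that $y$ can serve as $\eta$ in Lemma \ref{gradual}. Then $\psi_n\le2S_{\kappa_0}u_0$.

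\emph{Step 4: Such news arrives slowly.} Let $\tau$ be the first time at which $\psi_{n_2}(p_t)\ge y$. The reward in Step 3 vanishes before $\tau$, and $\EE_p^ae^{-\alpha_{n_2}\tau}\le\psi_{n_2}(p)/y$. By Lemma \ref{gradual}, for every $T$, if $\psi_{n_2}(p)$ is small enough,
\[
u_0(p)\le C\,\EE_p^ae^{-\alpha_{n_1}\tau}\le C_T\,\psi_{n_2}(p)^3+Ce^{-(\alpha_{n_1}-\alpha_{n_2})T}\psi_{n_2}(p).
\]
Since $T$ is arbitrary, $u_0\le\omega_0(\psi_{n_2})\psi_{n_2}$ for some nondecreasing $\omega_0$ with $\omega_0(0+)=0$. For $p'\in\{p\}^{\kappa_0}$, Step 3 and \eqref{harnack} now give
\[
\psi_n(p')\le2\sup_{\{p\}^{2\kappa_0}}u_0\le6\,\omega_0\big(3\psi_N(p)\big)\psi_N(p).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s:main}
Since $V_1^\Delta$ is convex, the experiments of the others cannot hurt a player who always chooses the arm that is optimal for $V_1^\Delta$. She thus guarantees $V_1^\Delta$, which tends to $V_1$. The bound on the average payoff follows from \eqref{mixed} with $n=N$, $t=N\Delta$, and $k$ the average allocation. This proves part (1).

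For part (2), define for a bounded Borel function $v$
\[
\Pi v(k,k')=(1-\delta)m_k+\delta P^{\Delta(k+(N-1)k')}v,\qquad Dv(k')=\sup_{k\in\Sigma}\Pi v(k,k').
\]
The function $\Pi v(k,k')$ is the payoff of a player who chooses $k$ while the others choose $k'$, when the continuation payoff is $v$. The following lemma is a form of self-generation (Abreu, Pearce and Stacchetti (1990)).

\begin{lem}\label{aps}
Let $w\le W$ be bounded Borel functions. Suppose that there are Borel maps $k^+,k^-:\cP\to\Sigma$ such that at every belief
\begin{align}
\Pi W(k^+,k^+)&\ge\max\{W,\,Dw(k^+)\},\label{plus}\\
Dw(k^-)&\le\min\{w,\,\Pi W(k^-,k^-)\}.\label{minus}
\end{align}
Then every $x\in[w(p),W(p)]$ is the payoff of a strongly symmetric pure equilibrium, which depends measurably on $(p,x)$.
\end{lem}

\begin{proof}
Put $x^+=\Pi W(k^+,k^+)$ and $x^-=\min\{w,\Pi W(k^-,k^-)\}$, so that $x^-\le x\le x^+$. To deliver the promise $x$, choose between $x^+$ and $x^-$ by a public lottery with mean $x$. To deliver $x^+$, play $k^+$ and promise $W$ at the next belief. To deliver $x^-$, play $k^-$ and promise $(1-\mu)w+\mu W$. A suitable $\mu\in[0,1]$ exists because $\Pi w(k^-,k^-)\le x^-\le\Pi W(k^-,k^-)$. After any deviation promise $w$. By discounting, the promises are the true payoffs. A one-period deviation yields at most $Dw(k^\pm)\le x^\pm$.
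\end{proof}

We construct such a pair with $w$ close to $V_1$ and $W$ close to $V_N$.

\medskip\noindent\textbf{The parameters.}
Fix $n\in(1,N)$, and take $\kappa_0$ and $\omega$ from Lemma \ref{key}. Choose $\eps_1>0$ with $\omega(\eps_1)\le1/4$. By Lemma \ref{basic}(b), $V_N-V_n\ge c_1>0$ on the compact set $\{V_N-M\ge\eps_1\}$. Fix $\kappa\le\kappa_0/3$ so small that $S=S_\kappa$ satisfies $SV_n\le V_n+c_1/2$. Next we choose $\eps>0$ small, and finally $\Delta$ small, each depending on the earlier choices. In this subsection the constants $C$ and $C_\kappa$ do not depend on $\eps$. Set
\[
I_a=\{\psi_N^a\le\eps\},\qquad I=\bigcup_aI_a,\qquad y=\eps\max\{\omega(\eps),\eps\},\qquad G_a=\{\psi_n^a<2y\}.
\]
Note that $y=o(\eps)$. By Lemma \ref{key}, $\psi_n^a\le y$ on $I_a^{3\kappa}$, so $I_a^{3\kappa}\subset G_a$. By Lemma \ref{basic}(a), for small $\eps$ the open sets $G_a$ are disjoint, and $m_a-m_b\ge c_0/2$ on $G_a$ for all $b\ne a$.

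\medskip\noindent\textbf{The punishment payoff.}
Put $\delta'=\delta^{1/n}$. Let $u$ solve the Bellman equation that equates $u(p)$ to the largest of the following options that are available at $p$:
\begin{align*}
&(1-\delta)m_a+\delta P_a^{N\Delta}u,&&\text{available on }G_a;\\
&\sup_{k\in\Sigma}\big\{(1-\delta')m_k+\delta'P^{\Delta k}u\big\},&&\text{available off }I^\kappa .
\end{align*}
The options are available on open sets that cover $\cP$. So the Bellman operator is a monotone contraction on the bounded lower semicontinuous functions, and $u$ is well defined. On $I_a^\kappa$ only the first option, for arm $a$, is available.

The operator raises $M$ and $V_n^\Delta-2y$, because both are convex and $V_n^\Delta-2y\le m_a=M$ on $I_a^\kappa$. It lowers $V_n+Cy$ for a suitable $C$. This follows from \eqref{mixed}, and from the bound $\delta P_a^{N\Delta}\psi_n^a-\psi_n^a\le C(1-\delta)y$ on $G_a$. Hence for small $\Delta$,
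\begin{equation}\label{ubound}
u\ge M,\qquad\|u-V_n\|\le Cy .
\end{equation}
Since $u\ge m_k$ and $\delta\le\delta'$, the second option gives $\Pi u(k,0)\le u$ off $I^\kappa$, for all $k$.

Define $w=Su\ge M$. As $S$ commutes with $P^t$ and fixes linear functions,
\begin{equation}\label{w1}
\Pi w(a,a)=w\ \text{ on }I_a,\qquad\Pi w(a,a)\le w\ \text{ on }I_a^{2\kappa},\qquad Dw(0)\le w\ \text{ off }I^{2\kappa}.
\end{equation}
By Lemma \ref{smooth} there is a constant $C_1$ such that for all $k\in\Sigma$, $a,b\in A$ and $\lambda\in[0,1]$,
\begin{equation}\label{w2}
Dw(k)\le w+C_1\Delta,\qquad Dw\big((1-\lambda)a+\lambda b\big)\le Dw(a)+C_1\lambda\Delta .
\end{equation}

We claim that near $I_a$, arm $a$ is a best reply to itself:
\begin{equation}\label{w3}
Dw(a)=\Pi w(a,a)\quad\text{on }I_a^{2\kappa}.
\end{equation}
Write an allocation as $k=(1-\lambda)a+\lambda k'$ with $k'_a=0$. Then
\[
\Pi w(k,a)-\Pi w(a,a)=-(1-\delta)\lambda(m_a-m_{k'})+\delta P_a^{(N-\lambda)\Delta}\big(P^{\lambda\Delta k'}w-P_a^{\lambda\Delta}w\big).
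\]
Decompose $w=SV_n+S(u-V_n)$. Apply \eqref{mixed} and convexity to the first term, and Lemma \ref{smooth} and \eqref{ubound} to the second. This gives, on all of $\cP$,
\[
P^{\lambda\Delta k'}w-P_a^{\lambda\Delta}w\le(e^{\alpha_n\lambda\Delta}-1)\big(S\psi_n^a+m_a-m_{k'}\big)+C_\kappa y\lambda\Delta .
\]
On $I_a^{2\kappa}$ we have $P_a^{(N-\lambda)\Delta}S\psi_n^a\le e^{\alpha_nN\Delta}S\psi_n^a\le2y$ and $m_a-m_{k'}\ge c_0/2$. Therefore
\[
\Pi w(k,a)-\Pi w(a,a)\le\lambda\Delta\big[-(r-\alpha_n)c_0/2+C_\kappa y+C\Delta\big]\le0
\]
for small $\eps$ and $\Delta$, as claimed.

Finally, for small $\eps$,
\begin{equation}\label{w4}
V_N-w\ge\eps/2\quad\text{off }I .
\end{equation}
Indeed, if $\eps<\psi_N^a(p)\le\eps_1$ for some $a$, then $S\psi_n^a(p)\le\psi_N^a(p)/4$ by Lemma \ref{key}, so that $V_N-w\ge3\eps/4-Cy$ at $p$. At the remaining beliefs off $I$, $V_N-w\ge c_1/2-Cy$.

\medskip\noindent\textbf{The surplus inside $I$.}
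Let $H$ be the bounded solution of
\[
H=\delta P_a^{N\Delta}H\ \text{ on }I_a\quad(a\in A),\qquad H=\eps/4\ \text{ off }I .
\]
Then $H\ge0$. We claim that there is $C_2$, which depends on $\eps$ but not on $\Delta$, such that
\begin{equation}\label{H}
w-m_a\le C_2H\quad\text{on }I_a .
\end{equation}
Let all players use arm $a$. Let $J$ be the first period in which the belief is outside $I_a$, and set $B(p)=\EE_p^a\delta^J$. By \eqref{w1}, $w-m_a\le CB$ on $I_a$. It remains to show that the belief does not leave $I_a$ mainly by jumping into another set $I_b$.

Fix $\eta\le c_0/2$ as in Lemma \ref{gradual}, independently of $\eps$, and apply the lemma to $\psi_N^a$ with $h=T=N\Delta$. If $\eps<\eta/4$, then $f_h\le\min\{B,4\eps/\eta\}$ on $I_a$. Also $\psi_N^a\ge c_0-\eps\ge\eta$ on $I\setminus I_a$. For small $\eps$, the probability of moving in one period from $p\in I_a$ to $I\setminus I_a$ is therefore at most $C\eps(1-\delta)B(p)^2$.

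On $I_a$ we have $B=\delta P_a^{N\Delta}B$. By Jensen's inequality, the function $B'=B-B^2\ge0$ satisfies there
\[
B'-\delta P_a^{N\Delta}B'=\delta P_a^{N\Delta}(B^2)-B^2\ge(\delta^{-1}-1)B^2\ge(1-\delta)B^2 .
\]
Indexing beliefs by periods and summing, we obtain for small $\eps$
\[
\EE_p^a[\delta^J;\,p_J\in I]\le C\eps\,\EE_p^a\sum_{j<J}\delta^j(1-\delta)B(p_j)^2\le C\eps B'(p)\le B(p)/2 .
\]
Hence $H\ge(\eps/4)\,\EE_p^a[\delta^J;\,p_J\notin I]\ge\eps B/8$, and \eqref{H} follows.

\medskip\noindent\textbf{The reward payoff.}
Take $\Phi$ from Lemma \ref{sub}, and set
\[
W=\max\{\Phi,\,w+H\}\ge w .
\]
By \eqref{w4}, off $I$ we have $W=\Phi\ge w+\eps/4$. Let $b=b(p)$ be the first arm with $\Phi_b(p)=\Phi(p)$. Additional use of any arm $a$ can only raise the expectation of the convex function $\Phi$. So by Lemma \ref{sub}, for small $\Delta$, every $\lambda\in[0,1]$ and $k=(1-\lambda)a+\lambda b$, we have at $p$
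\begin{equation}\label{gain}
\Pi\Phi(k,k)-\Phi\ge(1-\delta)\big[\lambda\eps/32-(1-\lambda)(\Phi-m_a)\big].
\end{equation}

\medskip\noindent\textbf{Verification.}
On $I_a^{2\kappa}$ take $k^-=a$. Then \eqref{minus} follows from \eqref{w1}, \eqref{w3} and $w\le W$. Off $I^{2\kappa}$ take $k^-=0$. Then, for small $\Delta$, $Dw(0)\le w\le(1-\delta)s+\delta W=\Pi W(0,0)$.

To define $k^+$ and verify \eqref{plus} we distinguish three cases.

\emph{Case 1: $p\notin I$.} Take $k^+=b(p)$. By \eqref{gain} with $\lambda=1$, $\Pi W(k^+,k^+)\ge\Phi=W$. By \eqref{w2}, $Dw(k^+)\le w+C_1\Delta\le W$.

\emph{Case 2: $p\in I_a$ and $W=w+H$ at $p$.} Take $k^+=a$. Then
\[
\Pi W(a,a)\ge\Pi(w+H)(a,a)=W\ge w=Dw(a).
\]

\emph{Case 3: $p\in I_a$ and $W=\Phi>w+H$ at $p$.} Here the players explore in proportion to the surplus $\Gamma=\Phi(p)-w(p)$. Take
\[
\lambda=\min\{1,\Gamma/(C_1\Delta)\},\qquad k^+=(1-\lambda)a+\lambda b(p).
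\]
By \eqref{w1}--\eqref{w3}, $Dw(k^+)\le w+C_1\lambda\Delta\le W$. By \eqref{H}, $\Phi-m_a\le(1+C_2)\Gamma$. If $\lambda<1$, this bound equals $(1+C_2)C_1\Delta\lambda$, which is at most $\lambda\eps/32$ for small $\Delta$. Whether or not $\lambda<1$, \eqref{gain} then gives $\Pi W(k^+,k^+)\ge\Phi=W$.

Thus Lemma \ref{aps} applies. We have $W\ge V_N-\eps/4$ and $w\le V_n+C\kappa+Cy$. Since $n-1$, $\kappa$ and $\eps$ can be taken arbitrarily small, part (2) follows. \qed

\subsection{Proof of Theorem \ref{folk}}
Any equilibrium can be represented as a plan, by letting the public draw perform the players' randomizations. By Theorem \ref{main}(1) and the convexity of $V_1$, this plan is $\eps$-rational when $\Delta$ is small. Hence all limit points of $E^\Delta(p)$ lie in the compact set $F(p)$. It remains to approximate a given point of $F(p)$ by equilibrium payoffs, for all small $\Delta$.

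\emph{Step 1: Shortening the periods.} Take an $\eps'$-rational plan with period $\Delta'\le\eps'$ whose payoff is within $\eps'$ of the given point. Replace each period by a block of $l=\lceil\Delta'/\Delta\rceil$ periods of length $\Delta$. Multiply the shares of the risky arms by $\Delta'/(l\Delta)$, and give the remainder to the safe arm. A block yields the same observations as an original period. The continuation payoffs at the start of a block change by an amount that tends to $0$ uniformly as $\Delta\to0$. A block carries weight at most $C\eps'$ and $V_1$ is convex, so for small $\Delta$ the new plan is $\eps$-rational, with $\eps=C\eps'$.

\emph{Step 2: Creating slack.} Denote by $\bar k_j$ and $\bar v_j$ the averages over the players of $k_j^i$ and $v_j^i$ in this plan. Set
\[
z_j^i=v_j^i-V_1(p_j)+\eps\ge0,\qquad x_j=\bar v_j-V_1(p_j)+\eps,\qquad\mu_j=\min_{l\le j}x_l .
\]
Then $d_j^i:=v_j^i-\bar v_j=z_j^i-x_j$ satisfies $|d_j^i|\le Nx_j$. Fix $\gamma\in(0,1)$, and let
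\[
\varrho=\frac1{2N+1},\qquad f(x)=\min\{1,(\gamma/x)^\varrho\},\qquad\lambda_j=f(\mu_j),
\]
where $f(0)=1$. Let player $i$ use $(1-\lambda_j)k_j^i+\lambda_j\bar k_j$ instead of $k_j^i$. The total time on each arm is unchanged. By concatenating the observed paths and cutting them anew, the players recover a history of the previous plan with the correct law. So the processes $p_j$ and $\bar v_j$ are unchanged. By summation by parts, the new continuation payoff is
\[
\hat v_j^i=\bar v_j+(1-\lambda_j)d_j^i-\EE_j\sum_{l>j}\delta^{l-j}(\lambda_l-\lambda_{l-1})d_l^i ,
\]
where $\EE_j$ is the conditional expectation after the draw of period $j$. The weight $\lambda_l$ increases only when $x_l=\mu_l<\mu_{l-1}$. The last sum therefore vanishes if $\mu_j\le\gamma$, and otherwise its absolute value is at most
\[
N\int_\gamma^{\mu_j}x|f'(x)|\,dx\le\frac{N\varrho}{1-\varrho}\,\lambda_j\mu_j=\frac{\lambda_j\mu_j}2 .
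\]
It follows that $|\hat v_0^i-v_0^i|\le(N+1)\lambda_0x_0\le C\gamma^\varrho$. It also follows that as long as $\mu_j>\gamma$,
\begin{equation}\label{slack}
\hat v_j^i-V_1(p_j)+\eps\ge(1-\lambda_j)z_j^i+\lambda_jx_j-\lambda_j\mu_j/2\ge\gamma/2 .
\end{equation}

\emph{Step 3: Enforcement.} Below, $o(1)$ is uniform and refers to $\Delta\to0$. Let $T$ be the first period with $\mu_T\le\gamma$. From $T$ on the new plan is symmetric, and its payoff $\bar v_T$ lies in $[V_1(p_T)-\eps,V_N(p_T)]$. Replace this continuation by an equilibrium from Section \ref{s:main} whose payoff is within $\eps+o(1)$ of $\bar v_T$. (One uniform draw can be split in two for this purpose.) After a deviation before $T$, switch to an equilibrium whose payoff at the next belief is at most $V_1+o(1)$.

By \eqref{hell}, a deviation in period $j<T$ yields at most $V_1(p_j)+o(1)$. By \eqref{slack}, compliance yields at least $V_1(p_j)+\gamma/2-2\eps-o(1)$. If $\eps<\gamma/5$ and $\Delta$ is small, we thus have an equilibrium. Its payoff is within $C\gamma^\varrho+C\eps+o(1)$ of the given point. Choose first $\gamma$, then $\eps'$, and then $\Delta$ small. \qed

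\subsection{Proof of Theorem \ref{indiv}}
Assumptions A2 and A3 hold, and the proof of part (1) is unchanged. Keep the notation of Section \ref{s:main}, where only Case 3 used a divided allocation. Let $O=\{\Phi>M\}$, a set that contains $\cP\setminus I$. Let $\widehat W$ be the bounded solution of
\[
\widehat W=\max_{b\in A}\Pi\widehat W(b,b)\ \text{ on }O,\qquad\widehat W=\Pi\widehat W(a,a)\ \text{ on }I_a\setminus O .
\]
Where $\Phi\ge w+H$ and $p\in O$, use \eqref{gain} with $\lambda=1$. At all other beliefs we are in Case 2, since $w\ge M$. This shows that the Bellman operator raises $W$, so that $\widehat W\ge W$. We will prove that
\begin{equation}\label{survive}
\inf_{O\cap I}\ (\widehat W-\Phi)/\Delta\longrightarrow\infty\quad\text{as }\Delta\to0 .
\end{equation}
Given \eqref{survive}, on $O\cap I_a$ we have by \eqref{H}
\[
\widehat W-\Phi\le\widehat W-m_a\le(1+C_2)(\widehat W-w).
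\]
So $\widehat W\ge w+C_1\Delta$ on all of $O$ for small $\Delta$. By \eqref{w2}, Lemma \ref{aps} applies to the pair $(w,\widehat W)$, with $k^+$ a maximizing arm on $O$, $k^+=a$ on $I_a\setminus O$, and $k^-$ as before. All of these are single arms, and the theorem follows.

To prove \eqref{survive}, take a sequence $\Delta\to0$ and beliefs $p\in O\cap I_a$, where we may assume that $a$ and $b=b(p)$ are fixed. Since $\ell_b(p)\ge\alpha_N\eps/16>0$, arm $b$ is risky. Let $X_t$ be its path, minus $m_b(p)t$, divided by $\sigma_b$. The posterior is a smooth function of $(t,X_t)$. By the derivative bounds in the proof of Lemma \ref{smooth},
\[
(\Phi_b-m_a)(p_t)=z_0+z_1X_t+z_2(X_t^2-t)+\ell_b(p)t+O\big(|X_t|^3+|X_t|t+t^2\big)
\]
near $(t,X_t)=(0,0)$, uniformly in $p$, with $z_0>0$ and with $z_1,z_2$ bounded. Put $h=N\Delta$, take $t=jh$, and divide by $z_0+|z_1|\sqrt h+h$. Along a subsequence, the resulting process converges in finite-dimensional distributions to
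\[
Z_j=z_0'+z_1'R_j+z_2'(R_j^2-j)+\ell'j ,
\]
where $(R_j)$ is a standard Gaussian random walk. Here $z_0',\ell'\ge0$, the triple $(z_0',z_1',\ell')$ is not zero, and $z_2'=0$ if $\ell'=0$.

Let $J$ be the first $j\ge1$ with $Z_j\le0$. Suppose that $\EE J<\infty$. By Wald's identities $\EE Z_J=z_0'+\ell'\EE J$, so $z_0'=\ell'=0$ and $Z_J=0$ a.s. But then $Z_j=z_1'R_j$ with $z_1'\ne0$, which has no atoms. Hence $\EE J=\infty$.

Near $I_a$ we have $M=m_a$, so there the belief is in $O$ as long as $\Phi_b>m_a$. The function $Y=\widehat W-\Phi_b$ is nonnegative on $\cP$, and on $O$
\[
Y\ge\delta P_b^hY+r\Delta\big(\ell_b/\alpha_N-\Phi_b+m_b\big)+o(\Delta).
\]
The expression in parentheses is continuous, and is at least $\eps/16$ at $p$. Iterate for a fixed number $j_0$ of periods, stopping if the belief leaves $O$. During these periods the belief stays close to $p$ with probability tending to $1$. We obtain
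\[
\liminf Y(p)/\Delta\ge(r\eps/16)\,\EE\min\{J,j_0\}.
\]
Letting $j_0\to\infty$ proves \eqref{survive}. \qed

\subsection{Proof of Proposition \ref{example}}
Let $N=2$, $r=1$ and $\Theta=\{1,2\}$. In state $1$ there are no jumps. In state $2$, arms $1$ and $2$ jump at rates $1$ and $4$. Arm $1$ has drift $1$ and jumps of size $-1$, and arm $2$ has drift $0$ and jumps of size $1/4$. Thus arm $a$ has mean $1$ in state $a$ and mean $0$ in the other state. Let $s=1-L$, where $L\ge2$ will be large. Assumptions A1 and A2 hold. Below, $C$ does not depend on $L$.

Let $x$ be the odds of state $2$. We measure a player's loss relative to the payoff $1$, and divide it by the probability of state $1$. After a jump the state is known, and the loss is $0$ in every equilibrium. Without a jump the odds become $x'=xe^{-\Delta(K_1+4K_2)}$, where $K_a=k^1_a+k^2_a$. If both players use arm $1$ until the first jump, each loses $ux$, where $u=(1-\delta)/(1-\delta^3)\to1/3$. We show that for $x\le2/5$ and small $\Delta$ they do so in every equilibrium. This suffices: for $1/3<x\le2/5$, if both use arm $2$ for a short time $t$ before moving to arm $1$, the limiting loss changes by $t(1-3x)+O(t^2)<0$.

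Call the loss minus $ux$ the \emph{excess}. The excess $e_i$ of player $i$ is the expected discounted sum of the terms
\[
q_i(k)=(1-\delta)\big[k^i_1x+k^i_2+k^i_0L(1+x)\big]+\delta ux'-ux .
\]
Put $d_i=k^i_2+Lk^i_0$. Let $j$ be the other player, and let $\tilde q_i$ be the value of $q_i$ when player $i$ switches to arm $1$. Moving resource from arm $1$ to arm $2$ raises $q_i$ at the rate $\Delta(1-2x+O(\Delta))$. Moving it to the safe arm raises $q_i$ at a rate of at least $\Delta L/6$. So for $x\le2/5$ and small $\Delta$,
\begin{equation}\label{ex}
q_i-\tilde q_i\ge\Delta d_i/6,\qquad|\tilde q_i|\le Cx\Delta\min\{1,d_j\}.
\end{equation}

First let $x^*$ be small, and let $\bar e$ be the supremum of $e_i$ over the players and over all equilibria with odds at most $x^*$. By \eqref{ex}, $q_1+q_2\ge0$ at such odds, so $e_1+e_2\ge0$ and $|e_i|\le\bar e$. Since switching to arm $1$ is not profitable, $\Delta\EE d_i\le12\bar e$ and
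\[
e_i\le Cx^*\Delta\EE d_j+\delta\bar e\le(12Cx^*+\delta)\bar e .
\]
If $12Cx^*<1-\delta$, then $\bar e=0$ and $d_i=0$ a.s., which is the claim for $x\le x^*$.

Now suppose that the claim holds up to some $x^*$, and let $x\le\min\{x^*e^{\Delta/2},2/5\}$. A period with $K_1+K_2\ge1/2$ brings the odds to at most $x^*$, after which the excess is $0$. In such a period $q_i\ge-C\Delta$. In any other period $d_i\ge L/2$ for both players, so $q_i\ge0$ if $L$ is large. Hence every equilibrium excess at these odds is at least $-C\Delta$.

A player who switches to arm $1$ has continuation excess $0$. In equilibrium, therefore, $\EE[\Delta d_i/6+\delta e_i']\le0$, where $e_i'$ is her continuation excess. In a period of the first kind $e_i'=0$. In a period of the second kind the integrand is at least $\Delta(L/12-C)$, which is positive for large $L$. Thus $d_i=0$ a.s., and the claim follows by induction. \qed

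\end{document}
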